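\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{sats}{Theorem}[section]
\newtheorem{lem}[sats]{Lemma}
\newtheorem{prop}[sats]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ellL}{\mathcal{L}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tra}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{The degree formula for H\"older continuous mappings by rescaling: the odd-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

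\begin{abstract}
Goffeng's integral formula for the degree of a H\"older continuous mapping from the boundary of a strictly pseudo-convex domain in a Stein manifold is proved without an index theorem or characteristic classes. The integral is the index of a Toeplitz operator. When the symbol is concentrated at a point, dominated convergence shows that this index does not depend on the domain, and on the ball it is found by counting polynomials. The proof covers the Henkin-Ramirez kernel and the Szeg\"o kernel, with absolute convergence in the full range of exponents.
\end{abstract}

\section*{Introduction}

The subject of this paper is an integral formula for the degree of a mapping that need not be differentiable. For H\"older continuous mappings of the circle such a formula was found by Connes, see Chapter III$.2.\alpha$ of \cite{connes}. Goffeng \cite{goffodd} extended it to the boundary $X$ of a relatively compact strictly pseudo-convex domain in an $n$-dimensional Stein manifold. His main result, Theorem $4.4$ of \cite{goffodd}, says that a mapping $f:X\to Y$ which is H\"older continuous of exponent $\alpha$ satisfies
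\begin{equation}
\label{intro}
\deg(f)=(-1)^n\int_{X^{2k+1}}\tilde f(z_0,\ldots,z_{2k})\prod_{j=1}^{2k+1}p(z_{j-1},z_j)\,\rd V
\end{equation}
for $2k+1>2n/\alpha$. Here $z_{2k+1}=z_0$, the kernel $p$ is that of Henkin-Ramirez or that of Szeg\"o, and $\tilde f$ is the trace of a product of spin matrices built from $f$.

The proof in \cite{goffodd} has an analytic half and a topological half. The analytic half identifies the integral with a Toeplitz index, using Russo's theorem \cite{russo} and Connes' index formula. The topological half identifies the index with the degree, using the index theorem of Boutet de Monvel \cite{boutet} and a calculation of Chern-Simons forms in the Clifford algebra. Later work has treated even dimensions by means of the Atiyah-Singer theorem \cite{goffeven} and sharpened the commutator estimates \cite{gimgoff}. Boutet de Monvel's theorem has been reproved from Bott periodicity \cite{baumerp} and from an index formula in the Heisenberg calculus \cite{gorerp}.

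Our observation is that the analytic half makes the index theorem unnecessary. Up to homotopy, the symbol can be taken constant outside an arbitrarily small neighborhood of a point. The index is an absolutely convergent integral, so we can magnify this neighborhood and pass to the limit under the integral sign. The limit does not involve the domain. We may therefore assume that the domain is the ball, where the index is a dimension count. The analytic half, in turn, reduces to two short lemmas.

From complex analysis we quote only the basic properties of the Henkin-Ramirez projection, collected in Theorem \ref{hr}. The remaining tools are textbook results, chiefly Darboux's theorem, Hopf's degree theorem and Calder\'on's formula for a Fredholm index. No result of \cite{goffodd} is used.

Several steps have well known sources. The index on the ball goes back to Venugopalkrishna \cite{venu}. Lemma \ref{tracelem} is a hands-on form of the interpolation behind the estimates of Russo \cite{russo} and Janson-Wolff \cite{jw}, see also \cite{hyt}. Lemma \ref{pairlem} is Connes' formula, with the algebra of Avron-Seiler-Simon \cite{ass}. The comparison of the two projections is due to Kerzman-Stein \cite{ks}, and the approximation of $X$ by the Heisenberg group to Folland-Stein \cite{fs}. What we add is the evaluation of the index by rescaling its integral formula.\\

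The first section introduces the symbol and finds its index on the ball. The second recalls the Henkin-Ramirez projection and contains the two lemmas on traces. The third gives the kernel estimates, including the one for the Szeg\"o kernel, which is needed for absolute convergence and is not verified in \cite{goffodd}. The index formula and the degree formula are proved in the fourth section.

\section{The spinor symbol on the sphere}

We begin with the symbol that detects the degree. Let $\langle x,y\rangle=\sum x_i\bar y_i$ on $\C^n$, and let $\Lambda=\Lambda^{ev}\oplus\Lambda^{odd}$ be the exterior algebra of $\C^n$ with its usual scalar product. Write $\delta_x$ for exterior multiplication by $x$ and put $c(x):=\delta_x+\delta_x^*$. We have
\begin{equation}
\label{car}
\delta_x\delta_y+\delta_y\delta_x=0,\qquad \delta_x^*\delta_y+\delta_y\delta_x^*=\langle y,x\rangle,
\end{equation}
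so $c(x)$ is an odd self-adjoint operator with square $|x|^2$. With $e_1=(1,0,\ldots,0)$, define
\[u:S^{2n-1}\to U(\Lambda^{ev})=U(2^{n-1}),\qquad u(x):=c(e_1)c(x)|_{\Lambda^{ev}}.\]
Then $u(e_1)=1$ and $u(x)^*u(y)=c(x)c(y)|_{\Lambda^{ev}}$.

The Toeplitz operator $T_a$ is the compression of multiplication by a matrix function $a$ to the vector valued Hardy space. It is Fredholm when $a$ is continuous and invertible. This is classical, and is also shown at the start of Section \ref{secfour}.

\begin{lem}
\label{balllem}
On the unit sphere in $\C^n$ we have $\ind T_u=(-1)^n$.
\end{lem}

\begin{proof}
Let $\delta$ be multiplication by the holomorphic function $z\mapsto\delta_z$ on $H^2(S^{2n-1})\otimes\Lambda$. Up to the constant unitary $c(e_1)$, the operator $T_u$ is $\delta+\delta^*$ acting from even to odd forms. Let $\mathcal P_l$ be the space of homogeneous holomorphic polynomials of degree $l$, with $\mathcal P_l=0$ for $l<0$. Then $H^2\otimes\Lambda$ is the orthogonal sum of the finite-dimensional spaces $V_s:=\bigoplus_j\mathcal P_{s+j}\otimes\Lambda^j$. Each is invariant under $\delta$, hence under $\delta^*$. So $\ind T_u=\sum_s(\dim V_s^{ev}-\dim V_s^{odd})$, and
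\[\sum_s(\dim V_s^{ev}-\dim V_s^{odd})t^s=(1-t^{-1})^n(1-t)^{-n}=(-1)^nt^{-n}.\qedhere\]
\end{proof}

\section{Projections, traces and indices}

From now on $\Omega$ is a relatively compact strictly pseudo-convex domain with smooth boundary $X$ in a Stein manifold of complex dimension $n$. We give $X$ the boundary orientation and a Riemannian measure $\rd V$. The Szeg\"o projection $\Sz$ is the orthogonal projection of $L^2(X)$ onto the Hardy space $H^2(X)$, and its kernel off the diagonal is denoted by $C$. In all kernels the second variable is the variable of integration. We write $\lesssim$ for inequality up to a constant and $\approx$ for two-sided inequality.

Let $\rho$ be a defining function of $\Omega$ that is strictly pluri-subharmonic near $X$. The form $\theta:=\Im\partial\rho|_X$ is a contact form, $\rd\theta=i\partial\bar\partial\rho|_X$, and $\theta\wedge(\rd\theta)^{n-1}$ is positively oriented. In a holomorphic chart the Levi polynomial is
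\[F(z,w):=\sum_j\rho_j(w)(w_j-z_j)-\frac12\sum_{j,l}\rho_{jl}(w)(w_j-z_j)(w_l-z_l),\]
where the subscripts on $\rho$ denote holomorphic derivatives. We use the following known facts about the Henkin-Ramirez kernel $H$ and its operator $P$.

\begin{sats}[\cite{henkleit}, \cite{ks}, \cite{ls}]
\label{hr}
The operator $P$ is a projection of $L^2(X)$ onto $H^2(X)$, the kernel $H$ is continuous off the diagonal of $X\times X$, and the following holds.
\begin{enumerate}
\item[(a)] $P$ is bounded on $L^r(X)$ for $1<r<\infty$, and for H\"older continuous $h$
\[Ph(z)=h(z)+\int_XH(z,w)(h(w)-h(z))\,\rd V(w).\]
\item[(b)] Near the diagonal
\[H(z,w)\,\rd V(w)=\frac{1+\mathcal O(|F(z,w)|^{1/2})}{(2\pi F(z,w))^n}\;\theta\wedge(\rd\theta)^{n-1}(w).\]
\item[(c)] $P-P^*$ is an integral operator. Its kernel is bounded away from the diagonal and is $\mathcal O(|F|^{-n+1/2})$ near it.
\end{enumerate}
\end{sats}

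For domains in $\C^n$ see \cite{ks}, and for (a) also equation $(3.2)$ and Theorem $7$ of \cite{ls}. The kernel on a Stein manifold is constructed in Chapter $4$ of \cite{henkleit}. The estimates are local and carry over: in a chart, $P$ differs by a kernel $\mathcal O(|F|^{-n+1/2})$ from the operator of a domain in $\C^n$ with the same piece of boundary. Boundedness for $r\neq2$ will be needed only for the Szeg\"o version of the formulas.

We turn to traces. The Schatten class of order $m$ is denoted by $\ellL^m$ and its norm by $\|\cdot\|_m$. For a matrix valued kernel $\kappa$ on a $\sigma$-finite measure space $Z$, set
\[[\kappa]_q:=\esup_z\int|\kappa(z,w)|^q\rd w+\esup_w\int|\kappa(z,w)|^q\rd z+\iint|\kappa(z,w)|^q\rd z\,\rd w.\]
For an integer $m\geq3$ we say that $\kappa$ is \emph{of type $m$} if $[\kappa]_q<\infty$ for all $q$ in a neighborhood of $m/(m-1)$. If $Z$ has finite measure, it suffices that the first two terms are finite for a single $q>m/(m-1)$. In integrals over $Z^m$ the variables are $z_0,\ldots,z_{m-1}$, and $z_m:=z_0$.

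\begin{lem}
\label{tracelem}
Kernels $\kappa_1,\ldots,\kappa_m$ of type $m$ define operators $K_1,\ldots,K_m\in\ellL^m$, and
\[\tra(K_1\cdots K_m)=\int_{Z^m}\tra\prod_{j=1}^m\kappa_j(z_{j-1},z_j),\]
where the integral converges absolutely.
\end{lem}

\begin{proof}
Let $\kappa$ be of type $m$. For $l\in\Z$, let $K^{(l)}$ be the operator whose kernel is $\kappa$ restricted to the set $2^l\leq|\kappa|<2^{l+1}$. If $1<q<2$ and $[\kappa]_q<\infty$, Schur's test gives $\|K^{(l)}\|\lesssim2^{l(1-q)}$, while $\|K^{(l)}\|_2^2\lesssim2^{l(2-q)}$. Hence
\[\|K^{(l)}\|_m^m\leq\|K^{(l)}\|^{m-2}\|K^{(l)}\|_2^2\lesssim2^{l(m-q(m-1))}.\]
Take $q>m/(m-1)$ for $l\geq0$ and $q<m/(m-1)$ for $l<0$. It follows that $\sum_lK^{(l)}$ converges in $\ellL^m$. The same holds for the scalar kernel $|\kappa|$, so the sum is the integral operator with kernel $\kappa$.

The partial sums are Hilbert-Schmidt operators, and for these the trace formula is standard. Its left side passes to the limit by H\"older's inequality for Schatten norms. For the kernels $|\kappa_j|$ the right side passes to the limit by monotone convergence, which proves absolute convergence. Dominated convergence then gives the formula for the $\kappa_j$.
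\end{proof}

\begin{lem}
\label{pairlem}
Let $\Pi$ and $Q$ be bounded idempotents on a Hilbert space such that $K:=\Pi-Q\in\ellL^m$, with $m$ odd. Then $Q:\ran\Pi\to\ran Q$ is Fredholm of index $\tra K^m$.
\end{lem}

\begin{proof}
The operator $E:=1-\Pi-Q$ satisfies $K^2+E^2=1$ and $KE=-EK$. For odd $j\geq m$ we get $\tra(K^jE^2)=\tra(EK^jE)=-\tra(K^jE^2)$, so $\tra K^j=\tra K^{j+2}$.

Let $T=Q|_{\ran\Pi}$ and $T'=\Pi|_{\ran Q}$. The operator $K^2$ commutes with $\Pi$ and $Q$. It restricts to $1-T'T$ on $\ran\Pi$ and to $1-TT'$ on $\ran Q$. Calder\'on's formula, Proposition $19.1.14$ of \cite{horm}, states that $\ind T=\tra(1-T'T)^m-\tra(1-TT')^m$ when both powers are of trace class. Thus
\[\ind T=\tra(\Pi K^{2m})-\tra(QK^{2m})=\tra K^{2m+1}=\tra K^m.\qedhere\]
\end{proof}

\section{The kernels on the boundary}

One choice of coordinates gives both the estimates and the scaling limit that we need. Write the points of $\R^{2n-1}=\C^{n-1}\times\R$ as $\xi=(\xi',t)$ and $\eta=(\eta',s)$, and put
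\begin{gather*}
\theta_0:=\rd t+\Im(\bar\xi'\cdot\rd\xi'),\qquad D_\epsilon\xi:=(\epsilon\xi',\epsilon^2t),\\
F_0(\xi,\eta):=\tfrac12|\xi'-\eta'|^2+i\left(s-t-\Im\langle\xi',\eta'\rangle\right),\qquad d:=|F_0|^{1/2}.
\end{gather*}
The function $d$ is symmetric, $d(D_\epsilon\xi,D_\epsilon\eta)=\epsilon\,d(\xi,\eta)$, and $|\xi-\eta|\lesssim d(\xi,\eta)$ on bounded sets. The substitution $\eta\mapsto(\xi'-\eta',\Im F_0)$ preserves Lebesgue measure, so for non-negative $h$
\begin{equation}
\label{polar}
\int h(d(\xi,\eta))\,\rd\eta=\mathrm{const}\cdot\int_0^\infty h(r)r^{2n-1}\rd r.
\end{equation}

\begin{lem}
\label{chartlem}
Every point of $X$ is the origin of a bounded chart $U\subseteq\R^{2n-1}$ in which $\theta=\theta_0$, $|F|\approx|F_0|$, and $\epsilon^{-2}F(D_\epsilon\xi,D_\epsilon\eta)\to F_0(\xi,\eta)$ as $\epsilon\to0$, for all $\xi,\eta\in\R^{2n-1}$.
\end{lem}

\begin{proof}
Darboux's theorem gives coordinates with $\theta=\theta_0$. Let $L_w(v)=\sum\rho_{j\bar l}(w)v_j\bar v_l$ be the complex Hessian, a positive definite quadratic form on $T_wX$. On $\ker\theta$ at the origin, complex coordinates that are orthonormal for $L_0$ are symplectic for $\rd\theta$. Linear symplectic changes of $\xi'$ preserve $\theta_0$, so we may assume $L_0(\xi',0)=|\xi'|^2$.

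Write $\mathcal O_3$ for $\mathcal O(|\xi-\eta|^3)$. Taylor expansion of $\rho$ and of $\partial\rho$ gives, on $X\times X$,
\[2\Re F(\xi,\eta)=L_\eta(\xi-\eta)+\mathcal O_3,\qquad F(\xi,\eta)+F(\eta,\xi)=L_\eta(\xi-\eta)+\mathcal O_3.\]
By the second identity, $G:=\Im F-\Im F_0$ is antisymmetric up to $\mathcal O_3$. On the diagonal, $\Im F$ and $\Im F_0$ both vanish and both have $\xi$-differential $-\theta_0$. So the Taylor expansion of $G$ in $\xi-\eta$ starts with a quadratic term. That term is symmetric up to $\mathcal O_3$, and therefore vanishes. Thus
\[F(\xi,\eta)=\tfrac12L_\eta(\xi-\eta)+i\Im F_0(\xi,\eta)+\mathcal O_3.\]
This gives the limit, and for small $U$ it gives $|F|\approx|\xi-\eta|^2+|\Im F_0|\approx|F_0|$.
\end{proof}

\begin{prop}
\label{kernelprop}
Let $(\Pi,p)$ be $(P,H)$ or $(\Sz,C)$. Let $a$ be a matrix function on $X$, H\"older continuous of exponent $\alpha\in(0,1]$, and let $m>2n/\alpha$ be an integer. Then $[\Pi,a]$ is the integral operator with kernel $p(z,w)(a(w)-a(z))$, and this kernel is of type $m$. Moreover, $\Sz-P$ is compact.
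\end{prop}

\begin{proof}
The condition on $m$ allows us to fix $q$ with
\[\frac m{m-1}<q<\frac{2n}{2n-\alpha}\leq2.\]
By Theorem \ref{hr}(a), $[P,a]$ has the stated kernel. This kernel is bounded away from the diagonal, and is $\mathcal O(d^{\alpha-2n})$ in the charts of Lemma \ref{chartlem}. So it has finite $[\,\cdot\,]_q$ by \eqref{polar}.

By Theorem \ref{hr}(c), the kernel of $A:=P-P^*$ is $\mathcal O(d^{1-2n})$ and also has finite $[\,\cdot\,]_q$. By Young's inequality, $A$ maps $L^r$ to $L^{\tilde r}$ whenever $1/r-1/\tilde r\leq1-1/q$. Thus all positive powers of $A$ map $L^1$ to $L^q$, and some power $A^l$ maps $L^1$ to $L^2$. From $\Sz P=P$ and $\Sz P^*=(P\Sz)^*=\Sz$ we get $\Sz=P-\Sz A$. Iterating,
\[R:=\Sz-P=\sum_{j=1}^{l-1}P(-A)^j+\Sz(-A)^l.\]
As $P$ is bounded on $L^q$ and $\Sz$ on $L^2\subseteq L^q$, both $R$ and $R^*=R+A$ are bounded from $L^1$ to $L^q$. By the Dunford-Pettis theorem, a bounded operator $L^1\to L^q$ has a kernel $\kappa$ with $\esup_w\|\kappa(\cdot,w)\|_{L^q}<\infty$. Applied to $R$ and $R^*$, this shows that $R$ has a kernel of type $m$, necessarily $C-H$. The claim for $\Sz=P+R$ follows since $a$ is bounded, and $R$ is compact by Lemma \ref{tracelem}.
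\end{proof}

\section{The index formula and the degree formula}
\label{secfour}

We can now put the pieces together. By Proposition \ref{kernelprop}, Lemma \ref{tracelem} and uniform approximation, $[\Sz,a]$ is compact for every continuous $a$. So $T_a=\Sz a\Sz$ is Fredholm on the Hardy space for continuous invertible $a$, its index is homotopy invariant, and $\ind T_{ab}=\ind T_a+\ind T_b$.

For $m=2k+1>2n/\alpha$ and H\"older continuous $a_0,\ldots,a_m$ of exponent $\alpha$, the cyclic cocycle of \cite{goffodd} is
\[\tilde\chi(a_0,\ldots,a_m):=\int_{X^m}\tra\Big(a_0(z_0)\prod_{j=1}^m(a_j(z_j)-a_j(z_{j-1}))C(z_{j-1},z_j)\Big)\rd V.\]
By Lemma \ref{tracelem} it equals $\tra(a_0[\Sz,a_1]\cdots[\Sz,a_m])$. We normalize its pairing with an invertible $a$ as
\[\langle\tilde\chi,a\rangle_k:=(-1)^{k+1}\tilde\chi(a^{-1}-1,a-1,\ldots,a^{-1}-1,a-1).\]

\begin{sats}
\label{indexthm}
Let $a:X\to\mathrm{GL}_N(\C)$ be H\"older continuous of exponent $\alpha\in(0,1]$ and let $m=2k+1>2n/\alpha$. For $p=H$ and for $p=C$,
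\[\ind T_a=\langle\tilde\chi,a\rangle_k=\int_{X^m}\tra\prod_{j=1}^m\left(1-a(z_{j-1})^{-1}a(z_j)\right)p(z_{j-1},z_j)\,\rd V,\]
and the integral converges absolutely.
\end{sats}

\begin{proof}
Let $\Pi$ be the projection with kernel $p$ and put $Q:=a^{-1}\Pi a$. The operator $K:=\Pi-Q=-a^{-1}[\Pi,a]$ has the kernel $(1-a(z)^{-1}a(w))p(z,w)$, which is of type $m$. By Lemmas \ref{tracelem} and \ref{pairlem}, the integral converges absolutely and equals the index of $Q:\ran\Pi\to\ran Q$. Composing with the isomorphism $a:\ran Q\to\ran\Pi$ gives the operator $\Pi a$ on the Hardy space, which is a compact perturbation of $T_a$.

For $\Pi=\Sz$, the identity $a^{-1}[\Sz,a]a^{-1}=-[\Sz,a^{-1}]$ gives
\[\tra K^m=(-1)^{k+1}\tilde\chi(a^{-1},a,\ldots,a^{-1},a).\]
Subtracting $1$ from the arguments changes nothing. Indeed, a product of an odd number of commutators with $\Sz$ anticommutes with the involution $2\Sz-1$, so its trace is zero.
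\end{proof}

The next theorem is the point where \cite{goffodd} appeals to Boutet de Monvel's theorem. If $X$ is disconnected, degrees are summed over its components.

\begin{sats}
\label{scalethm}
Every continuous $\phi:X\to S^{2n-1}$ satisfies $\ind T_{u\circ\phi}=(-1)^n\deg(\phi)$.
\end{sats}

\begin{proof}
Both sides are additive over the components of $X$, so we may assume that $\phi=e_1$ outside one component. In that component take a chart $U$ as in Lemma \ref{chartlem}. Orient $\R^{2n-1}$ by $\theta_0\wedge(\rd\theta_0)^{n-1}$. Choose a smooth $\psi:\R^{2n-1}\to S^{2n-1}$ of degree $\deg(\phi)$ that equals $e_1$ outside the unit ball $B$, and set $b:=u\circ\psi$. For small $\epsilon$, let $\phi_\epsilon$ be $\psi\circ D_\epsilon^{-1}$ in $U$ and $e_1$ elsewhere. By Hopf's theorem, $\phi_\epsilon$ is homotopic to $\phi$.

It is convenient to have coordinates on all of $X$. Cut $X\setminus U$ into finitely many Borel sets, each relatively compact in some chart, and translate their images so that they are disjoint from each other and from $U$. This identifies $X$ with a bounded subset of $\R^{2n-1}$, and $\rd V=J\,\rd\xi$ with $J$ bounded. Apply Theorem \ref{indexthm} to $u\circ\phi_\epsilon$ with $m=2n+1$ and substitute $z_j=D_\epsilon\xi_j$. We get
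\begin{equation}
\label{scaled}
\ind T_{u\circ\phi}=\int_{(\R^{2n-1})^m}\tra\prod_{j=1}^m\left(1-b(\xi_{j-1})^{-1}b(\xi_j)\right)H_\epsilon(\xi_{j-1},\xi_j)\,\rd\xi,
\end{equation}
where $H_\epsilon(\xi,\eta):=\epsilon^{2n}H(D_\epsilon\xi,D_\epsilon\eta)J(D_\epsilon\eta)$, and $H$ is extended by zero.

By Theorem \ref{hr}(b) and Lemma \ref{chartlem}, $H_\epsilon\to\gamma_nF_0^{-n}$ off the diagonal, where $\gamma_n$ is the constant density of $(2\pi)^{-n}\theta_0\wedge(\rd\theta_0)^{n-1}$. Furthermore, $|H_\epsilon|\lesssim d^{-2n}$ uniformly in small $\epsilon$ when $\xi$ or $\eta$ lies in $B$. If both dilated points are in $U$, this follows from the same two results. If one of them is in $X\setminus U$, it holds because $H(D_\epsilon\xi,D_\epsilon\eta)$ and $\epsilon\,d(\xi,\eta)$ are then both bounded. Since $b$ is Lipschitz, unitary and equal to $1$ outside $B$, each factor in \eqref{scaled} is dominated by a fixed multiple of
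\[\kappa(\xi,\eta):=(1_B(\xi)+1_B(\eta))\min(1,d(\xi,\eta))\,d(\xi,\eta)^{-2n}.\]
By \eqref{polar}, $[\kappa]_q<\infty$ for $1<q<2n/(2n-1)$, so $\kappa$ is of type $2n+1$. Lemma \ref{tracelem} shows that $\prod_j\kappa(\xi_{j-1},\xi_j)$ is integrable, and dominated convergence gives
\[\ind T_{u\circ\phi}=\gamma_n^m\int_{(\R^{2n-1})^m}\tra\prod_{j=1}^m\frac{1-b(\xi_{j-1})^{-1}b(\xi_j)}{F_0(\xi_{j-1},\xi_j)^n}\,\rd\xi.\]

The right side involves only $n$ and $\psi$. The same $\psi$ serves for every domain and every mapping of the given degree, so we may assume that $\Omega$ is the unit ball. There the index of $T_{u\circ\phi}$ is given by the composition
\[\pi_{2n-1}(S^{2n-1})\xrightarrow{\;u_*\;}\pi_{2n-1}(U(2^{n-1}))\xrightarrow{\;\ind\;}\Z.\]
This is a homomorphism, because addition in the middle group is induced by pointwise multiplication. By Lemma \ref{balllem}, it sends the identity mapping to $(-1)^n$.
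\end{proof}

Let $Y$ be a compact, connected, oriented Riemannian manifold of dimension $2n-1$. Fix a Lipschitz mapping $\tilde\nu:Y\to S^{2n-1}$ of degree one, for instance one that collapses the complement of a coordinate ball, and put $g:=u\circ\tilde\nu$. For $f:X\to Y$ and $m=2k+1$, define
\begin{equation}
\label{ftilde}
\tilde f(z_0,\ldots,z_{2k}):=\tra\prod_{j=1}^m\left(1-u(x_{j-1})^*u(x_j)\right),\qquad x_j:=\tilde\nu(f(z_j)).
\end{equation}

\begin{sats}
\label{degreethm}
Let $X$ be the smooth boundary of a relatively compact strictly pseudo-convex domain in a Stein manifold of complex dimension $n$, and let $Y$ be as above. If $f:X\to Y$ is H\"older continuous of exponent $\alpha\in(0,1]$ and $2k+1>2n/\alpha$, then
\begin{align*}
\deg(f)&=(-1)^n\langle\tilde\chi,g\circ f\rangle_k\\
&=(-1)^n\int_{X^{2k+1}}\tilde f(z_0,\ldots,z_{2k})\prod_{j=1}^{2k+1}H(z_{j-1},z_j)\,\rd V\\
&=(-1)^n\int_{X^{2k+1}}\tilde f(z_0,\ldots,z_{2k})\prod_{j=1}^{2k+1}C(z_{j-1},z_j)\,\rd V,
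\end{align*}
and both integrals converge absolutely.
\end{sats}

\begin{proof}
Theorem \ref{scalethm}, applied to $\tilde\nu\circ f$, gives $\deg(f)=(-1)^n\ind T_{g\circ f}$. The symbol $g\circ f$ is unitary and H\"older continuous of exponent $\alpha$, so Theorem \ref{indexthm} applies.
\end{proof}

The function $\tilde f$ can also be written in terms of scalar products, by Wick's rule. We denote by $\Pf(a_{ij})_{i<j}$ the Pfaffian of the antisymmetric matrix with the given entries above the diagonal.

\begin{prop}
\label{wick}
Put $y_0:=x_0$ and $y_j:=x_j-x_{j-1}$ for $1\leq j\leq m$. Then
\[W(t):=(1+t)^{n-k-1}\Pf\big(\langle y_j,y_i\rangle+t\langle y_i,y_j\rangle\big)_{0\leq i<j\leq m}\]
is a polynomial in $t$, and $\tilde f=\frac12(-1)^{k+1}(W(1)+W(-1))$.
\end{prop}

\begin{proof}
We have $1-c(x_{j-1})c(x_j)=-c(x_{j-1})c(y_j)=c(y_j)c(x_j)$. Using the first expression for odd $j$ and the second for even $j$, the product in \eqref{ftilde} becomes $(-1)^{k+1}c(y_0)\cdots c(y_m)$ on $\Lambda^{ev}$. Let $\Gamma_t$ act by $t^j$ on $\Lambda^j$. The projection onto $\Lambda^{ev}$ is $\frac12(\Gamma_1+\Gamma_{-1})$, so it suffices to show that $W(t)=\tra(\Gamma_tc(y_0)\cdots c(y_m))$.

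Let $w=c(y_1)\cdots c(y_m)$, and let $w_j$ be this product with $c(y_j)$ omitted. Move $\delta_{y_0}$ and $\delta_{y_0}^*$ once around the trace, using \eqref{car}, $\Gamma_t\delta_{y_0}=t\delta_{y_0}\Gamma_t$ and $\delta_{y_0}^*\Gamma_t=t\Gamma_t\delta_{y_0}^*$. The result is
\[(1+t)\tra(\Gamma_tc(y_0)w)=\sum_{j=1}^m(-1)^{j-1}\big(\langle y_j,y_0\rangle+t\langle y_0,y_j\rangle\big)\tra(\Gamma_tw_j).\]
This is the row expansion of the Pfaffian, and $\tra\Gamma_t=(1+t)^n$ starts the induction.
\end{proof}

We close by comparing notation with \cite{goffodd}. There the kernels are transposed, and $\Lambda^{odd}$ replaces $\Lambda^{ev}$ when $n$ is odd. Transposing the kernels amounts to reversing the order of the variables in $\tilde f$. This conjugates $\tilde f$, that is, it replaces each $x_j$ by $\bar x_j$, and so multiplies the integrals by $(-1)^n$. Passing to $\Lambda^{odd}$ replaces $u$ by its adjoint, up to constant unitaries, and changes the sign of the index. The two changes cancel, so the integral formulas of Theorem \ref{degreethm} hold as written in those conventions too.

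Finally, \cite{goffodd} introduces $\tilde f$ as a sum over permutations, and uses that sum only through its stated equality with the trace \eqref{ftilde}. As printed, the sign of a term depends only on an unordered set of indices. Then only the real parts of the scalar products survive, and these cannot detect orientation. We have therefore taken the trace as the definition, and Proposition \ref{wick} gives its expansion.

\begin{thebibliography}{99}

\bibitem{ass} J. Avron, R. Seiler, B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. 120 (1994), 220--237.

\bibitem{baumerp} P. Baum, E. van Erp, \emph{The index theorem for Toeplitz operators as a corollary of Bott periodicity}, arXiv:2010.02906.

\bibitem{boutet} L. Boutet de Monvel, \emph{On the index of Toeplitz operators of several complex variables}, Invent. Math. 50 (1979), 249--272.

\bibitem{connes} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

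\bibitem{fs} G. B. Folland, E. M. Stein, \emph{Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. 27 (1974), 429--522.

\bibitem{gimgoff} H. Gimperlein, M. Goffeng, \emph{Commutator estimates on contact manifolds and applications}, arXiv:1312.7677.

\bibitem{goffodd} M. Goffeng, \emph{Analytic formulas for topological degree of non-smooth mappings: the odd-dimensional case}, arXiv:1004.1018.

\bibitem{goffeven} M. Goffeng, \emph{Analytic formulas for topological degree of non-smooth mappings: the even-dimensional case}, arXiv:1006.3954.

\bibitem{gorerp} A. Gorokhovsky, E. van Erp, \emph{The Heisenberg calculus, index theory and cyclic (co)homology}, arXiv:2010.02884.

\bibitem{henkleit} G. M. Henkin, J. Leiterer, \emph{Theory of functions on complex manifolds}, Birkh\"auser, 1984.

\bibitem{horm} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

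\bibitem{hyt} T. Hyt\"onen, \emph{Schatten properties of commutators on metric spaces}, arXiv:2411.02613.

\bibitem{jw} S. Janson, T. H. Wolff, \emph{Schatten classes and commutators of singular integral operators}, Ark. Mat. 20 (1982), 301--310.

\bibitem{ks} N. Kerzman, E. M. Stein, \emph{The Szeg\"o kernel in terms of Cauchy-Fantappi\`e kernels}, Duke Math. J. 45 (1978), 197--224.

\bibitem{ls} L. Lanzani, E. M. Stein, \emph{The Cauchy-Szeg\H{o} projection for domains in $\C^n$ with minimal smoothness}, Duke Math. J. 166 (2017), 125--176.

\bibitem{russo} B. Russo, \emph{On the Hausdorff-Young theorem for integral operators}, Pacific J. Math. 68 (1977), 241--253.

\bibitem{venu} U. Venugopalkrishna, \emph{Fredholm operators associated with strongly pseudoconvex domains in $\C^n$}, J. Funct. Anal. 9 (1972), 349--373.

\end{thebibliography}

\end{document}
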